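# RATES OF CONVERGENCE IN THE CONDITIONALLY FREE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a Berry–Esseen theorem for the conditionally free convolution, for all values of the two variances. The summands need only have second moments, and they may have different distributions. There are three regimes, and we find the optimal exponent in each. Below the critical ratio of the variances we obtain a two-sided estimate in total variation, which strengthens the known bounds even for the free convolution.

## 1. Introduction

In [BLS], Bożejko, Leinert and Speicher studied the conditionally free (c-free) convolution $\boxplus$ of pairs of probability measures. Their central limit theorem [BLS, Theorem 4.3] says that the normalized powers of a centered, compactly supported pair with variances $\alpha^2,\beta^2$ converge weakly to an explicit pair $(\nu_{\alpha,\beta},\nu_{\beta,\beta})$. The convolution was extended to unbounded measures by Belinschi [Bel], and the weak limit theory by Wang [Wan1]. Our aim is to determine the speed of convergence.

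Let us first recall the shape of the limit. For $\alpha^2<2\beta^2$, the measure $\nu_{\alpha,\beta}$ has a density which vanishes like a square root at $\pm2\beta$. For $\alpha^2=2\beta^2$ it is an arcsine law. For $\alpha^2>2\beta^2$ it has two atoms outside $[-2\beta,2\beta]$. We put accordingly
$$\theta=1\quad(\alpha^2<2\beta^2),\qquad \theta=\tfrac12\quad(\alpha^2=2\beta^2),\qquad\theta=\tfrac13\quad(\alpha^2>2\beta^2).$$

Rates are known in two special cases. The first is the free convolution. After work of Chistyakov and Götze [CG1] and Neufeld [Neu1, Neu2], Maejima and Sakuma [MS1] proved that the Kolmogorov distance to the semicircle law is at most a constant times the Lyapunov fraction of any order $p\in(2,3]$. For identically distributed free summands there are also results on densities [BV, Wan2, CG2]. The second case is the Boolean convolution, $\beta=0$. Improving on [ASa, Sal], Maejima and Sakuma [MS2] found the optimal Lévy rate $n^{-\min(1,(p-2)/3)/2}$ for identically distributed summands with $p$ moments. We know of no Berry–Esseen theorem for the general c-free convolution.

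To describe our results, let $(\mu_j,\nu_j)$, $1\le j\le n$, be pairs of centered probability measures with variances $(\alpha_j^2,\beta_j^2)$, and put
$$(\mu,\nu)=(\mu_1,\nu_1)\boxplus\dots\boxplus(\mu_n,\nu_n),\qquad\alpha^2=\sum\alpha_j^2>0,\qquad\beta^2=\sum\beta_j^2 .$$
After a dilation we may, and always will, assume that **either $\beta=1$, or $\beta=0$ and $\alpha=1$**. With the measures $d\lambda=\sum x^2d\nu_j$ and $d\lambda'=\sum x^2d\mu_j$ we define
$$\varepsilon=\int\min(1,x^2)\,d(\lambda+\lambda')+\Big|\int_{|x|\le1/2}x\,d\lambda\Big|+\Big|\int_{|x|\le1/2}x\,d\lambda'\Big|,$$
$$\tau=(\lambda+\lambda')(\{|x|>1/2\}),\qquad q=\sum(\alpha_j^4+\beta_j^4).$$
The quantity $\varepsilon$ is modelled on the classical two-sided estimates, see Hall [Hal]. If $L_p=\sum\int|x|^pd(\mu_j+\nu_j)$, then $\varepsilon\le2L_p$ for $2\le p\le3$, and $\tau\le2^{p-2}L_p$ for $p\ge2$. But $\varepsilon$ can be much smaller than $L_3$, since it allows third moments to cancel.

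Our main result is that, for $d$ the Lévy or the Prokhorov distance,
$$c\,\varepsilon-q\ \le\ d(\mu,\nu_{\alpha,\beta})+d(\nu,\nu_{\beta,\beta})\ \le\ C(\varepsilon+\tau^\theta),\tag{1.1}$$
with constants $c,C>0$ depending only on $\alpha$. The exponent $\theta$ is optimal. For $\alpha^2<2\beta^2$, (1.1) also holds for the total variation distance, with upper bound $C\varepsilon$. In the free case this improves [MS1] in three ways: the metric is stronger, the bound is smaller, and there is a matching lower bound up to the term $q$.

In Sect. 2, we recall the analytic description of the c-free convolution and prove the lower bound.

In Sect. 3, we estimate the Cauchy transform of $\mu$ close to the real axis. As in [MS1, MS2], we separate the tails of the summands at a fixed level. The continuity argument is of the kind used for local laws of random matrices [ESY].

In Sect. 4, we derive the upper bounds. No smoothing inequality is needed. For the total variation it suffices to bound the density of $\mu$ from below on the support of the limit.

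In Sect. 5, we show that the exponents cannot be improved, adapting a construction from [MS2].

## 2. Analytic description and the lower bound

We write $d_L,d_P,d_K$ for the Lévy, Prokhorov and Kolmogorov distances, and $d_{TV}(\sigma,\sigma')=\sup_A|\sigma(A)-\sigma'(A)|$. Both $d_P$ and $d_K$ lie between $d_L$ and $d_{TV}$. We abbreviate $a=\alpha^2$ and $\gamma=\nu_{\alpha,\beta}$. Positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $\alpha$.

We have
$$\tau\le4\varepsilon,\qquad q\le C\varepsilon.\tag{2.1}$$
The second inequality follows from $\alpha_j^4\le2\int_{|x|\le1}x^4d\mu_j+2\alpha^2\int_{|x|>1}x^2d\mu_j$ and its analogue for $\nu_j$.

Let $G_\sigma(z)=\int(z-x)^{-1}d\sigma(x)$, $F_\sigma=1/G_\sigma$ and $h_\sigma(z)=z-F_\sigma(z)$. By [Maa, Proposition 2.2], a probability measure $\sigma$ is centered with variance $s^2$ if and only if $h_\sigma=s^2G_\rho$ for a probability measure $\rho$, and every $\rho$ occurs. In this case $|h_\sigma(z)|\le s^2/\operatorname{Im}z$. Moreover $G_\sigma(w)=1/w+M(w)/w^2$, so that
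$$h_\sigma(w)=\frac{M(w)}{1+M(w)/w},\qquad M(w)=\int\frac{x^2\,d\sigma(x)}{w-x}.\tag{2.2}$$
We denote these two functions by $h_j,M_j$ for $\sigma=\nu_j$, and by $k_j,N_j$ for $\sigma=\mu_j$. Thus $\sum M_j=G_\lambda$ and $\sum N_j=G_{\lambda'}$.

We use the convolution in the following form. There are analytic functions $\omega_j$ on the upper half-plane $\mathbb C^+$, with $\operatorname{Im}\omega_j(z)\ge\operatorname{Im}z$, such that for $u=F_\nu(z)$ and $\omega_j=\omega_j(z)$
$$\omega_j=u+h_j(\omega_j),\qquad z=u+\sum h_j(\omega_j),\qquad F_\mu(z)=z-\sum k_j(\omega_j).\tag{2.3}$$
The first two equations express subordination for the free convolution [Voi, Bia]. The third is [BLS, Theorem 5.2] together with the additivity of the c-free $R$-transform; see [Bel, Wan1] for unbounded measures.

The limit is given by $F_\gamma(z)=z-aG_{\nu_{\beta,\beta}}(z)$, where $\nu_{\beta,\beta}$ is the semicircle law of variance $\beta^2$. For $\beta=1$ we write $z=J(v):=v+1/v$ with $|v|>1$. Then
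$$F_{\nu_{1,1}}(z)=v,\qquad F_\gamma(z)=z-a/v=v+(1-a)/v.\tag{2.4}$$
For $\alpha^2>2\beta^2$, the atoms of $\gamma$ lie at $\pm z_0$, where $z_0=\alpha^2/\sqrt{\alpha^2-\beta^2}$. Each has mass
$$m_0=\frac1{F_\gamma'(z_0)}=\frac{\alpha^2-2\beta^2}{2(\alpha^2-\beta^2)}.$$
(The preprint of [BLS] has a factor $1/4$ here in place of $1/2$.)

**Theorem 2.1 (lower bound).** *We have*
$$\varepsilon\le C\big(d_L(\mu,\nu_{\alpha,\beta})+d_L(\nu,\nu_{\beta,\beta})+q\big).$$

*Proof.* Let $D$ be the sum of the two distances, and take $z=i$ in (2.3). Then $u$ and all $\omega_j$ have imaginary part at least $1$, and $|\omega_j-u|\le\beta_j^2$. By (2.2), $h_j-M_j=-h_jM_j/w$, and similarly for $k_j$. Hence
$$|h_j(\omega_j)-M_j(u)|\le2\beta_j^4,\qquad|k_j(\omega_j)-N_j(u)|\le\alpha_j^4+\alpha_j^2\beta_j^2.$$
Summation gives $G_\lambda(u)=i-u+O(q)$ and $G_{\lambda'}(u)=i-F_\mu(i)+O(q)$.

Put $v=F_{\nu_{\beta,\beta}}(i)=iy$, where $1\le y\le2$. Then $i-v=\beta^2/v$ and $i-F_\gamma(i)=\alpha^2/v$. Integration by parts shows that
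$$|G_\sigma(i)-G_{\sigma'}(i)|\le Cd_L(\sigma,\sigma')\tag{2.5}$$
for all probability measures $\sigma,\sigma'$. Our reciprocal Cauchy transforms are bounded at $i$, so $|u-v|+|F_\mu(i)-F_\gamma(i)|\le CD$. Therefore
$$\int\frac{x^2+ixy}{x^2+y^2}\,d\lambda(x)=\beta^2-vG_\lambda(v)=O(D+q),$$
and the same bound holds for $\lambda'$. The real part controls $\int\min(1,x^2)d\lambda$. The imaginary part then controls $\int_{|x|\le1/2}x\,d\lambda$, because
$$\Big|x1_{\{|x|\le1/2\}}-\frac{y^2x}{x^2+y^2}\Big|\le C\min(1,x^2).\qquad\square$$

**Remark.** The term $q$ cannot be omitted. If $(\mu_j,\nu_j)=(\nu_{\alpha_j,\beta_j},\nu_{\beta_j,\beta_j})$ for all $j$, then both distances vanish, whereas $\varepsilon>0$.

## 3. The Cauchy transform near the real axis

The upper bounds are trivial unless $\varepsilon$ is small. In this section and in the proofs of the next, we therefore assume that $\varepsilon$ is below a sufficiently small constant. The constants in this section and in Lemma 4.1 are uniform for $\alpha$ in compact subsets of $(0,\infty)$.

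Put $b_j=\alpha_j^2+\beta_j^2$ and $\tau_j=\int_{|x|>1/2}x^2d(\mu_j+\nu_j)$. By (2.1), $\sum b_j^2\le C\varepsilon$, and so $b_j\le C\sqrt\varepsilon$.

Split $M_j=M_j^0+M_j^1$ into the integrals over $|x|\le1/2$ and $|x|>1/2$. Define $h_j^0$ by (2.2), with $M_j^0$ in place of $M$. For $|w|\ge0.6$, the function $h_j^0$ is analytic, it is real on the real axis, and
$$|h_j^0|+|(h_j^0)'|\le Cb_j,\qquad h_j^0=M_j^0+O(b_j^2).$$
If also $w\in\mathbb C^+$, then
$$h_j-h_j^0=\frac{M_j^1}{(1+M_j/w)(1+M_j^0/w)},\qquad|M_j^1(w)|\le\frac{\tau_j}{\operatorname{Im}w}.\tag{3.1}$$
We define $N_j^0,N_j^1,k_j^0$ in the same way, and they have the same properties.

We first solve (2.3) with the tails removed.

**Lemma 3.1.** *For $|u|>0.7$, the equation $w=u+h_j^0(w)$ has a unique solution $w=u+f_j(u)$ with $|w-u|\le0.1$. The functions $f_j$ and $g_j(u):=k_j^0(u+f_j(u))$ are analytic and real on the real axis. They and their derivatives are $O(b_j)$. Furthermore,*
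$$f(u):=\sum f_j(u)=\frac{\beta^2}u+O(\varepsilon),\qquad g(u):=\sum g_j(u)=\frac au+O(\varepsilon).$$

*Proof.* The map $w\mapsto u+h_j^0(w)$ is a contraction of the disc $|w-u|\le0.1$. This gives existence, uniqueness, analyticity and reality. Implicit differentiation gives the bounds on the derivatives.

We have $f_j(u)=M_j^0(u)+O(b_j^2)$, and
$$\sum M_j^0(u)=\int_{|x|\le1/2}\Big(\frac1u+\frac x{u^2}+\frac{x^2}{u^2(u-x)}\Big)d\lambda(x)=\frac{\beta^2}u+O(\varepsilon).$$
The proof for $g$ is the same. $\square$

For the rest of this section let $\beta=1$. We put
$$H(u)=u+f(u),\qquad s=s(v)=\min(1,|v-1|,|v+1|),\qquad D_v=\{u:|u-v|\le s/100\}.$$
For $|v|\ge0.9$ we have $s/4\le|1-v^{-2}|\le Cs$.

**Lemma 3.2.** *There is a constant $K_0$ such that the following holds on the set $\{|v|>0.9,\ s>K_0\sqrt\varepsilon\}$.*

*i) For $u,u'\in D_v$ we have $|H(u)-H(u')|\ge s|u-u'|/6$.*

*ii) The equation $H(V)=J(v)$ has a unique solution $V=V(v)\in D_v$. It is analytic in $v$, real for real $v$, and satisfies $|V-v|\le C\varepsilon/s$.*

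*iii) If $|v|\ge1$, $s\ge2K_0\sqrt\varepsilon$ and $t=\operatorname{Im}v>0$, then $|\operatorname{Im}V-t|\le C\varepsilon t/s^2$.*

*Proof.* i) We have $J(u)-J(u')=(u-u')(1-1/(uu'))$, and $|1-1/(uu')|\ge s/5$ for $u,u'\in D_v$. By Lemma 3.1 and Cauchy's estimate, $H-J$ and its derivative are $O(\varepsilon)$ on $|u|\ge0.8$. This proves i).

ii) On $\partial D_v$ we have $|J(u)-J(v)|\ge s^2/500$, which exceeds $|H(u)-J(u)|$ if $K_0$ is large. Rouché's theorem gives a unique, simple solution. The bound follows from i) and $H(V)-H(v)=O(\varepsilon)$. Analyticity and reality follow from simplicity and uniqueness.

iii) For $t\ge s/100$, use ii). Otherwise apply Cauchy's estimate to $V(v')-v'$ on the disc $|v'-v|\le s/20$. This function is real at $\operatorname{Re}v$, and its derivative is $O(\varepsilon/s^2)$ on the segment from $\operatorname{Re}v$ to $v$. $\square$

For $z=J(v)$ with $|v|>1$ and $s>K_0\sqrt\varepsilon$, we define $P(z)=z-g(V(v))$. This function is analytic and real on the real axis. By (2.4) and the two lemmas,
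$$P(z)=F_\gamma(z)+O(\varepsilon/s).\tag{3.2}$$
Now we restore the tails. Their leading contribution is
$$T(v)=\int_{|x|>1/2}\frac{d\lambda(x)}{v-x}.$$

**Lemma 3.3.** *Let $K$ be sufficiently large. Suppose that $z=J(v)$, where*
$$|v|>1,\qquad t=\operatorname{Im}v>0,\qquad s\ge K\sqrt\varepsilon,\qquad st^2\ge K^3\tau,$$
*and put $\eta=\varepsilon/s+\tau/(st)$. Then the following holds, with constants independent of $K$.*

*i) We have $\eta\le Cs/K$ and*
$$F_\mu(z)=P(z)+O\Big(\frac\tau{st}\Big)=F_\gamma(z)+O(\eta).$$

*ii) If in addition $|v|\le2$ and $s\le2t$, then*
$$F_\mu(z)-F_\gamma(z)=-\frac{aT(v)}{v^2-1}+O(R),\qquad R:=\frac\varepsilon t+\frac{\tau^2}{t^5}.$$

*Proof.* i) The hypotheses give
$$\tau/t\le\sqrt\tau\le2\sqrt\varepsilon,\qquad\tau/(st)\le t/K^3.$$
Since either $s=1$ or $t\le s$, it follows that $\eta\le Cs/K$.

Let $u,\omega_j$ be as in (2.3), and assume for the moment that
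$$u\in D_v,\qquad|\omega_j-u|\le0.05,\qquad\operatorname{Im}\omega_j\ge t/2\qquad\text{for all }j.\tag{B}$$
By (3.1),
$$e_j:=(h_j-h_j^0)(\omega_j)=M_j^1(\omega_j)\big(1+O(\sqrt\varepsilon)\big)=O(\tau_j/t).$$
Likewise $(k_j-k_j^0)(\omega_j)=O(\tau_j/t)$. Since $\omega_j=u+e_j+h_j^0(\omega_j)$, the uniqueness in Lemma 3.1 yields
$$\omega_j=u+e_j+f_j(u+e_j),\qquad k_j^0(\omega_j)=g_j(u+e_j).\tag{3.3}$$
Inserting this in (2.3), we get
$$z=H(u)+\sum M_j^1(\omega_j)\big(1+O(\sqrt\varepsilon)\big),\qquad F_\mu(z)=z-g(u)+O(\tau/t).\tag{3.4}$$
As $z=H(V)$, Lemma 3.2 gives
$$|u-V|\le\frac{C\tau}{st},\qquad|u-v|\le C\eta.\tag{3.5}$$
Together with (3.4) and (3.2), this proves i) under the assumption (B).

We claim that (B) implies the strict form of its own inequalities. First, $|u-v|\le Cs/K<s/100$. Second, $|\omega_j-u|\le C\sqrt\varepsilon<0.05$ by (3.3). Third, Lemma 3.2 iii) and (3.5) give
$$\operatorname{Im}(u+e_j)=t\big(1+O(K^{-2})\big).$$
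The reality of $f_j$ on the real axis and the bounds in Lemma 3.1 imply $|\operatorname{Im}f_j(w)|\le Cb_j|\operatorname{Im}w|$ for $|w|\ge0.9$. Hence $\operatorname{Im}\omega_j>t/2$ by (3.3).

Now replace $v$ by $rv$ with $r\ge1$. This preserves the hypotheses of the lemma. Condition (B) holds for large $r$, since then $u-v$ and $\omega_j-v$ tend to $0$. The set of $r$ for which it holds is closed, and by the claim it is open. So (B) holds for $r=1$.

ii) Here $s\asymp t$, and therefore $\eta^2\le C(\varepsilon+\tau^2/t^4)=CtR$. By (3.3) and (3.5), $|\omega_j-v|\le C(\sqrt\varepsilon+\tau/t^2)$. On the segment from $v$ to $\omega_j$ we have $|(M_j^1)'|\le4\tau_j/t^2$. Thus the sum in (3.4) equals
$$T(v)+O\Big(\frac{\tau\sqrt\varepsilon}{t^2}+\frac{\tau^2}{t^4}\Big)=T(v)+O(tR).$$
Also $H(u)-z=(1-v^{-2})(u-v)+O(\eta^2+\varepsilon)$. Consequently
$$u-v=-\frac{T(v)}{1-v^{-2}}+O(R).$$
Finally, (3.4) gives
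$$F_\mu(z)-F_\gamma(z)=\frac av-\frac au+O\Big(\varepsilon+\frac\tau t\Big)=\frac{a(u-v)}{v^2}+O(R).\qquad\square$$

We now fix $K$ so large that the error $O(\eta)$ in i) is at most $\min(1,a)s/8$. Observe that $y=\operatorname{Im}z=t(1-|v|^{-2})\le Cst$. Hence i) implies
$$|F_\mu(z)-P(z)|\le\frac{C\tau}y\qquad\text{whenever }s\ge K\sqrt\varepsilon,\ y>0,\ y\ge C\sqrt{\tau s}.\tag{3.6}$$

## 4. Berry–Esseen theorems for the c-free convolution

We need two more lemmas, one for the continuous part of $\gamma$ and one for the region outside it. Let $p_\mu,p_\gamma$ be the densities of the absolutely continuous parts of $\mu,\gamma$, and put
$$\kappa=|2-a|,\qquad t_0=\varepsilon^{1/2}+\tau^{1/3}.$$

**Lemma 4.1.** *For $\beta=1$ and any $\alpha>0$,*
$$\int(p_\gamma-p_\mu)_+\,dx\le C\Big(\frac\varepsilon{\kappa+t_0}+\frac\tau{(\kappa+t_0)^2}\Big).$$

*Proof.* Write $x=2\cos\varphi$, $v=e^{i\varphi}$ and $t=\sin\varphi$, where $0<\varphi<\pi$. Then $|dx|=2t\,d\varphi$ and $t\le s\le\sqrt2\,t$. The boundary value of $F_\gamma$ at $x$ is $(2-a)\cos\varphi+iat$. It follows that
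$$|G_\gamma|\asymp\frac1{\kappa+t},\qquad\pi p_\gamma=|\operatorname{Im}G_\gamma|\le\frac{Ct}{(\kappa+t)^2}.$$
The part $t<Kt_0$ therefore has $\gamma$-mass at most $Ct_0^3/(\kappa+t_0)^2$. This is within the asserted bound, because $t_0^3\le4(\varepsilon t_0+\tau)$.

Let $t\ge Kt_0$. We apply Lemma 3.3 at $re^{i\varphi}$ and let $r\downarrow1$. The curve $J(re^{i\varphi})$ meets the real axis orthogonally. So for almost every $x$, the function $G_\mu$ has a limit along it, with imaginary part $-\pi p_\mu(x)$.

In this limit $|F_\mu-F_\gamma|\le\min(C\eta,|F_\gamma|/2)$. Using $\eta^2\le CtR$ and $v^2-1=2itv$, we obtain
$$G_\mu-G_\gamma=-G_\gamma^2(F_\mu-F_\gamma)+O\Big(\frac{\eta^2}{(\kappa+t)^3}\Big)=\frac{a\,G_\gamma^2\,\bar v\,T(v)}{2it}+O\Big(\frac R{(\kappa+t)^2}\Big).$$
We have $|\operatorname{Im}(G_\gamma^2\bar v)|\le Ct/(\kappa+t)^3$ and $|T(v)|\le\tau/t$. Taking imaginary parts thus gives
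$$t\,|p_\mu-p_\gamma|\le C\,\frac{|\operatorname{Re}T(v)|+\varepsilon+\tau^2/t^4}{(\kappa+t)^2}+\frac{C\tau}{(\kappa+t)^3}.\tag{4.1}$$

Only the real part of $T$ appears here, and this saves a logarithm. Indeed, for real $\xi\neq0$,
$$\operatorname{Re}\frac1{e^{i\varphi}-\xi}=\frac1{2\xi}\Big(\frac{1-\xi^2}{|e^{i\varphi}-\xi|^2}-1\Big).$$
The first term in the bracket is a Poisson kernel up to sign, or zero if $|\xi|=1$. Its modulus has integral at most $\pi$ over $(0,\pi)$. Hence
$$\int_0^\pi|\operatorname{Re}T(e^{i\varphi})|\,d\varphi\le2\pi\tau.$$
Now integrate (4.1) in $\varphi$ over the set $t\ge Kt_0$, and use $\tau^2/t_0^3\le\tau$. $\square$

**Lemma 4.2.** *Let $x_0\in\mathbb R$ and $r>0$. Let $Q$ be analytic near the disc $|z-x_0|\le r$ and real on the real axis. Suppose that on the boundary circle $|Q|\ge B>0$, and that*
$$|F_\mu(z)-Q(z)|\le e/y$$
*at those of its points where $y=\operatorname{Im}z>y_1$. Here $e\geq 0$ and $2e/B\le y_1\le B$. Put $\chi(z)=(1-(z-x_0)^2/r^2)^4$. Then*
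$$\Big|\int_{x_0-r}^{x_0+r}\chi\,d\mu-\sum\operatorname{Res}\frac\chi Q\Big|\le C\Big(\frac e{B^2}+\frac{y_1^4}{r^4}\Big),$$
*where the sum runs over the zeros of $Q$ in the disc.*

*Proof.* On the circle $|\chi|=(2|y|/r)^4$. By Fubini's theorem and the residue theorem, the difference in question equals
$$\frac1{2\pi i}\oint\chi\,(G_\mu-1/Q)\,dz.$$
By symmetry, our hypotheses also hold on the lower half of the circle. Where $|y|>y_1$ we have $|G_\mu-1/Q|\le2e/(B^2|y|)$, which gives the first term. The remaining arcs have length $O(y_1)$, and on them $|G_\mu-1/Q|\le1/|y|+1/B\le2/|y|$. This gives the second term. $\square$

**Theorem 4.3 (total variation).** *Let $\beta=1$ and $\alpha^2\le2$. Then*
$$d_{TV}(\mu,\nu_{\alpha,1})\le C\Big(\frac\varepsilon{\kappa+t_0}+\frac\tau{(\kappa+t_0)^2}\Big),$$
*where $C$ is uniform for $\alpha^2$ in compact subsets of $(0,2]$. In particular, for fixed $\alpha$,*
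$$d_{TV}(\mu,\nu_{\alpha,1})\le\begin{cases}C\varepsilon,&\alpha^2<2,\\ C(\varepsilon^{1/2}+\tau^{1/3}),&\alpha^2=2.\end{cases}$$

*Proof.* Here $\gamma$ is absolutely continuous, and both measures have mass one. So $d_{TV}(\mu,\gamma)=\int(p_\gamma-p_\mu)_+dx$, and Lemma 4.1 applies. $\square$

**Theorem 4.4 (c-free Berry–Esseen theorem).** *For all values of the variances,*
$$d_P(\mu,\nu_{\alpha,\beta})\le C(\varepsilon+\tau^\theta),\qquad d_{TV}(\nu,\nu_{\beta,\beta})\le C\varepsilon.$$
*Together with Theorem 2.1, this gives (1.1).*

*Proof.* The second inequality is trivial for $\beta=0$. For $\beta=1$ it is Theorem 4.3 applied to the pairs $(\nu_j,\nu_j)$. That theorem also gives the first inequality for $\alpha^2<2\beta^2$. Two cases remain.

*The case $\alpha^2>2\beta^2$.* On a fixed disc around $z_0$ we have
$$P=F_\gamma+O(\varepsilon),\qquad|F_\mu-P|\le C\tau/y\quad\text{for }y>C\sqrt\tau.$$
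For $\beta=1$ this follows from (3.2) and (3.6), since $s\asymp1$ there. For $\beta=0$ we have $\omega_j=z$. We then put $P=z-\sum k_j^0(z)$, and use Lemma 3.1 and the analogue of (3.1) for $k_j$.

Thus, on a smaller fixed disc, $P$ has a single zero $z_1$. This zero is real, and
$$z_1=z_0+O(\varepsilon),\qquad1/P'(z_1)=m_0+O(\varepsilon),\qquad|P(z)|\asymp|z-z_1|.$$
Apply Lemma 4.2 with
$$Q=P,\quad x_0=z_1,\quad r=\varepsilon+\tau^{1/3},\quad B=cr,\quad e=C\tau,\quad y_1=C\sqrt\tau.$$
The error is $O(\tau/r^2+\tau^2/r^4)=O(r)$. Since $0\le\chi\le1$ on the interval of integration, we get
$$\mu([z_1-r,z_1+r])\ge m_0-Cr.$$
The same argument applies at $-z_0$.

For $\beta=1$, Lemma 4.1 gives $\int(p_\gamma-p_\mu)_+\le C\varepsilon$, while for $\beta=0$ there is no continuous part. The two intervals and $[-2\beta,2\beta]$ are disjoint. Hence every Borel set $S$ satisfies $\gamma(S)\le\mu(S^{Cr})+Cr$, where $S^{Cr}$ is the $Cr$-neighbourhood of $S$. This proves $d_P(\mu,\gamma)\le Cr$.

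*The case $\beta=1$, $\alpha^2=2$.* Now $F_\gamma=v-1/v=\sqrt{z^2-4}$, so $|F_\gamma|\ge s|v|/4$. Put $d=A(\varepsilon+\sqrt\tau)$, with a large constant $A$ to be chosen. The constants below do not depend on $A$.

We first bound the mass outside the support of $\gamma$. For $r\ge d$, consider the disc with center $2+2r$ and radius $r$. The identities $|v\mp1|^2=|v||z\mp2|$ show that on this disc
$$\min(1,\sqrt r)\le s\le C\sqrt r,\qquad|F_\gamma|\ge2\sqrt r.$$
By (3.2), $|P|\ge\sqrt r$ on the whole disc if $A$ is large. By (3.6), Lemma 4.2 applies with $Q=P$, $B=\sqrt r$, $e=C\tau$ and $y_1=C\sqrt\tau\,r^{1/4}$. There are no residues, so
$$\mu\big([2+\tfrac32r,\,2+\tfrac52r]\big)\le C\Big(\frac\tau r+\frac{\tau^2}{r^3}\Big)\le\frac{C\tau}r.$$
Sum over $r=(5/3)^kd$, $k\ge0$, and argue in the same way on the negative axis. This gives
$$\mu(\{|x|\ge2+2d\})\le C\tau/d\le Cd.\tag{4.2}$$

Next let $x=2\cos\varphi$ with $|x|\le2-d$. Then $\sin^2\varphi\ge d/2$, and so $\sin\varphi\ge Kt_0$ for large $A$. Lemma 3.3 i) applies along the curve $z=J(re^{i\varphi})$, $r>1$. On this curve $|dz|\le Cs\,dr$ and $s\ge\min(1,\max(\sin\varphi,r-1))$. Therefore
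$$\int|G_\mu-G_\gamma|\,|dz|\le C\Big(\varepsilon+\frac\tau{\sin\varphi}\Big)\int_1^\infty\frac{dr}{s^2r^2}\le\frac{C(\varepsilon+\sqrt\tau)}{\sin\varphi}.$$
Also $G_\mu$ is bounded along the curve, so $\mu$ has no atom at $x$.

Consider the harmonic function $\int\arg(z-\xi)\,d(\mu-\gamma)(\xi)$. Its gradient has modulus $|G_\mu-G_\gamma|$. Along our curve it tends to $0$ at infinity, and to $\pi(\mu-\gamma)((x,\infty))$ at $x$. We conclude that
$$\big|(\mu-\gamma)((x,\infty))\big|\le\frac{C(\varepsilon+\sqrt\tau)}{\sin\varphi}.$$
On the other hand, $p_\gamma(\xi)=1/(\pi\sqrt{4-\xi^2})\ge c/\sin\varphi$ for $|\xi-x|<d$. For large $A$ it follows that
$$\gamma((x+d,\infty))\le\mu((x,\infty))\le\gamma((x-d,\infty))\qquad(|x|\le2-d).$$

Couple $X\sim\mu$ and $Y\sim\gamma$ through their quantile functions. The last inequalities show that $|X-Y|\le4d$ unless $|X|\ge2+2d$. By (4.2), $d_P(\mu,\gamma)\le Cd$. $\square$

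**Remarks.** 1) For $\mu_j=\nu_j$ we obtain, with absolute constants,
$$d_{TV}(\nu,\nu_{1,1})+q\ \asymp\ d_K(\nu,\nu_{1,1})+q\ \asymp\ d_L(\nu,\nu_{1,1})+q\ \asymp\ \varepsilon.$$
In particular $d_{TV}(\nu,\nu_{1,1})\le CL_p$ for $2<p\le3$. The main theorem of [MS1] is this last inequality for $d_K$.

2) Let all pairs be the dilation by $n^{-1/2}$ of a fixed pair with finite moments of order $p>2$. Then $q=O(1/n)$, $\tau=O(n^{-(p-2)/2})$ and $\varepsilon=O(n^{-\min(1,p-2)/2})$. Hence
$$d_P(\mu,\nu_{\alpha,\beta})=O\big(n^{-\min(1,\,\theta(p-2))/2}\big).$$
Thus the rate $n^{-1/2}$ holds under three, four and five moments in the three regimes, respectively. If in addition one of the two third moments is nonzero, the middle term of (1.1) has exact order $n^{-1/2}$. For $\beta=0$ we recover the exponents of [MS2].

3) Let $\nu_j$ be the law of $c_jX$, where $X$ is centered with variance one and finite fourth moment, and $\sum c_j^2=1$. Remark 1 gives
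$$d_{TV}(\nu,\nu_{1,1})\le C\Big(|EX^3|\,\Big|\sum c_j^3\Big|+EX^4\sum c_j^4\Big).$$
If $(c_j)$ is uniformly distributed on the sphere, the right side has mean $O(1/n)$. This is a free version, in total variation, of the theorem of Klartag and Sodin [KSo]. Neufeld [Neu1] obtained the order $1/n$ in a weaker pseudometric.

4) The two sides of (1.1) agree up to $q$ whenever $\tau^\theta\le C\varepsilon$. This is always so for $\alpha^2<2\beta^2$, and it is so in every regime if the summands are supported in $[-1/2,1/2]$. In the remaining cases we do not determine the order for each individual array, but we now show that the upper bound is attained.

## 5. Optimality of the exponents

We take $\beta=1$; for $\beta=0$ the optimality of the exponent $1/3$ is proved in [MS2]. As in that paper, we place a small mass near a resonant point. Here this mass belongs to the second component $\nu_j$.

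For $n\ge2$ and a probability measure $\rho$, let $\mathcal A(n,\rho)$ be the array of $n$ identical pairs given by
$$\mu_j=\tfrac12\big(\delta_{\alpha/\sqrt n}+\delta_{-\alpha/\sqrt n}\big),\qquad h_j=\tfrac1nG_\rho.$$
By (2.3), all $\omega_j$ are equal to one function $\omega$, and
$$z=\Theta(\omega):=\omega+(1-\tfrac1n)G_\rho(\omega),\qquad F_\mu(z)=z-a/\omega.\tag{5.1}$$
For $z\in\mathbb C^+$ the first equation has only one solution in $\mathbb C^+$. Indeed, a solution is a fixed point of an analytic self-map of $\mathbb C^+$ other than the identity.

Put $v_*=1$ for $a\le2$ and $v_*=\sqrt{a-1}$ for $a>2$. Then $z_*=J(v_*)$ is the maximum of the support of $\gamma$.

**Lemma 5.1.** *There is a constant $c_0>0$ with the following property. Let $0<d\le1$, with $d=1$ if $a<2$. Put $b=v_*+d$ and $\ell=J'(b)$. Suppose that on the disc $|w-b|\le1/4$*
$$\Theta(w)=J(w)+\frac m{w-b}+E(w),$$
*where $E$ is analytic and real on the real axis, $|E|\le c_0d\ell$, and $0<m\le c_0d^2\ell$. Then*
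$$\mu\big([z_*+d\ell/4,\infty)\big)\ge cm/d^2.$$
*Consequently $d_K(\mu,\gamma)\ge cm/d^2$ and $d_L(\mu,\gamma)\ge c\min(d\ell,m/d^2)$.*

*Proof.* We have $\ell\ge cd$ and $r:=\sqrt{m/\ell}\le\sqrt{c_0}\,d$. For $1/2\le|\zeta|\le2$,
$$\Theta(b+r\zeta)=J(b)+E(b)+r\ell\big(\zeta+1/\zeta+O(\sqrt{c_0})\big).$$
Let $x=J(b)+E(b)+r\ell\xi$ with $-1\le\xi\le1$. If $c_0$ is small, Rouché's theorem gives a simple root $w=b+r\zeta$ of $\Theta(w)=x$, with $\zeta$ within $1/10$ of $(\xi+i\sqrt{4-\xi^2})/2$. In particular $\operatorname{Im}w\ge r/2$. By the inverse function theorem and the uniqueness in (5.1), $w$ is the boundary value of $\omega$ at $x$.

Next, $|x-a/w|\le Cd$. This is trivial for $a<2$, and for $a\ge2$ it follows from $J(v_*)=a/v_*$. Hence
$$p_\mu(x)=\frac{a\operatorname{Im}w}{\pi|w|^2|x-a/w|^2}\ge\frac{cr}{d^2}.$$
The points $x$ fill an interval of length $2r\ell$, which therefore has mass at least $cr^2\ell/d^2=cm/d^2$.

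Since $J'$ is concave and nonnegative on $[1,\infty)$, we have $J(b)-z_*\ge d\ell/2$. So for small $c_0$ the interval lies to the right of $z_*+d\ell/4$. $\square$

**Theorem 5.2.** *Let $\beta=1$ and $\alpha>0$, and let $m>0$ be sufficiently small.*

*i) There is an array of identical, compactly supported pairs with $\varepsilon+L_3\le Cm$ and $d_L(\mu,\gamma)\ge cm^\theta$. For $\alpha^2=2$ there is also such an array with $d_K(\mu,\gamma)\ge cm^{1/3}$.*

*ii) There is an array of identical pairs with $\tau=0$, $\varepsilon\le Cm$ and $d_L(\mu,\gamma)\ge cm$. It satisfies $d_K(\mu,\gamma)\ge c\sqrt m$ if $\alpha^2=2$, and $d_K(\mu,\gamma)\ge m_0/3$ if $\alpha^2>2$.*

*iii) Let $2<p<2+1/\theta$. There is a fixed centered pair, with variances $\alpha^2,1$ and finite moments of order $p$, whose normalized convolution powers do not satisfy $d_L(\mu,\gamma)=O(n^{-\varsigma})$ for any $\varsigma>\theta(p-2)/2$.*

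*Proof.* i) Take $\mathcal A(n,\rho)$ with $\rho=(1-m)\delta_0+m\delta_b$ and $b=v_*+d$. As $n\to\infty$ the supports stay bounded. By (2.2), $\lambda\to\rho$ and $\lambda'\to a\delta_0$ weakly. So $\varepsilon+L_3\le Cm$ for large $n$.

For $n\ge1/m$, the function $\Theta$ has the form in Lemma 5.1, with $(1-1/n)m$ in place of $m$ and with $E=O(m)$. We choose
$$d=1\quad(a<2),\qquad d=m^{1/4}\quad(a=2),\qquad d=m^{1/3}\quad(a>2).\tag{5.2}$$
We have $\ell\asymp d$ for $a=2$, and $\ell\asymp1$ otherwise. In each case $m/(d^2\ell)\to0$ as $m\to0$, so the lemma applies. It gives $d_L\ge cm^\theta$.

For the Kolmogorov distance at $a=2$, take instead $d=Am^{1/3}$ with a large constant $A$.

ii) Take $h_j(w)=1/(n(w-m))$ and $k_j=ah_j$. As $n\to\infty$, we have $\tau=0$ eventually, and $\varepsilon\to(1+a)(m+m^2)$. By (2.3),
$$z=\omega+\frac{1-1/n}{\omega-m},\qquad F_\mu(z)=z-\frac a{\omega-m}.$$
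Hence $\mu$ converges weakly to the measure $\gamma_m$ defined by
$$F_{\gamma_m}(z)=m+F_\gamma(z-m).$$
Both $d_L$ and $d_K$ are lower semicontinuous under weak convergence. So it suffices to estimate the distances from $\gamma_m$ to $\gamma$, and then take $n$ large.

Since $F_\gamma'(i)\ne1$, (2.5) gives $d_L(\gamma_m,\gamma)\ge cm$.

For $a=2$, the restriction of $\gamma_m$ to $(-\infty,m-2)$ is a single atom of mass $m/\sqrt{4+m^2}$. The measure $\gamma$ gives this interval mass at least $c\sqrt m$. Thus $d_K(\gamma_m,\gamma)\ge c\sqrt m$.

For $a>2$, we have $F_{\gamma_m}(z_0)=m(1-1/m_0)+O(m^2)\ne0$. So $\gamma_m$ has no atom at $z_0$, and $d_K(\gamma_m,\gamma)\ge m_0/2$.

iii) Let $n_k$ be a rapidly increasing sequence, and put $m_k=2^{-k}n_k^{-(p-2)/2}$. Define $d_k$ from $m_k$ by (5.2), and put
$$y_k=(v_*+d_k)\sqrt{n_k},\qquad\rho_0=\Big(1-\sum m_k\Big)\delta_0+\sum m_k\delta_{y_k}.$$
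Our pair is $(\tfrac12(\delta_\alpha+\delta_{-\alpha}),\nu_0)$, where $F_{\nu_0}(z)=z-G_{\rho_0}(z)$.

We check the moment condition; compare [MS2, Lemma 4.1]. The function $F_{\nu_0}$ is meromorphic and increases between its poles. So $\nu_0$ consists of two atoms below $y_1$ and one atom $\xi_k$ in each interval $(y_k,y_{k+1})$. Since $F_{\nu_0}(y_k+1)>0$, we have $\xi_k<y_k+1$. The equation $\xi_k=G_{\rho_0}(\xi_k)$ then gives $m_k/(\xi_k-y_k)\ge y_k/2$. Therefore
$$\nu_0(\{\xi_k\})=\frac1{F'_{\nu_0}(\xi_k)}\le\frac{(\xi_k-y_k)^2}{m_k}\le\frac{4m_k}{y_k^2}.$$
As $\sum m_ky_k^{p-2}<\infty$, the moment of order $p$ is finite.

For $n=n_k$, the normalized array is $\mathcal A(n,\rho)$, with $\rho$ the dilation of $\rho_0$ by $n^{-1/2}$. The function $\Theta$ has the form in Lemma 5.1, with $m=(1-1/n_k)m_k$ and $d=d_k$. The other atoms of $\rho$ contribute to
$$E=O\big(m_k+y_{k-1}/\sqrt{n_k}\big).$$
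In all three cases $d\ell\ge cm_k^\theta$, and $m_k/(d\ell)\to0$. Since $\theta(p-2)<1$, we can choose $n_k$ successively so large that $y_{k-1}/\sqrt{n_k}=o(m_k^\theta)$ and $2^k=n_k^{o(1)}$. For large $k$ the lemma then gives
$$d_L(\mu,\gamma)\ge cm_k^\theta=n_k^{-\theta(p-2)/2-o(1)}.\qquad\square$$

**Remark.** By i) and ii), neither term of the bound $\varepsilon+\tau^\theta$ can be improved when $\theta<1$. The same holds for the bound $\varepsilon^{1/2}+\tau^{1/3}$ at the critical ratio. Part ii) also shows that no Kolmogorov or total variation bound is possible for $\alpha^2>2\beta^2$. By iii), the moment thresholds three, four and five in Remark 2 of Sect. 4 cannot be lowered.
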